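\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inprod}[1]{\langle #1 \rangle}
\newcommand{\Nguyen}{Nguy$\tilde{\hat{\mbox{e}}}$n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sparsity Lower Bounds from Symmetric Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sparsity lower bound for Johnson-Lindenstrauss
matrices of [Nelson-\Nguyen, STOC 2013]: if $n$ unit vectors in $\R^m$ have
pairwise dot products at most $\eps$ in magnitude, and each has at most $s$
non-zero entries, then $s=\Omega(\eps^{-1}\log n/\log(m/\log n))$. Summing a
one-line estimate over the $m$ coordinates shows that $n\le m+\eps sn$. The
theorem is this same inequality applied to symmetric tensor powers of the
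vectors.

The original theorem assumes $m=O(n/\log(1/\eps))$ and $1/\sqrt n<\eps<\eps_0$.
Our proof needs only $m\le n/2$ and $0<\eps<\eps_0$. A small modification also
gives the $\ell_1$ strengthening of [Allen-Zhu-Gelashvili-Micali-Shavit, 2014].
\end{abstract}

\section{Introduction}
A matrix with at most $s$ non-zero entries in each column can be applied to a
vector using $O(s)$ operations per non-zero coordinate of the vector. Column
sparsity is therefore a natural measure of the cost of linear dimensionality
reduction on sparse data. Nelson and \Nguyen~\cite{NN13} proved several lower
bounds for sparse dimensionality reducing maps. In this note we reprove their
main theorem, which concerns Johnson-Lindenstrauss matrices, using little more
than Cauchy-Schwarz and the multinomial theorem.

\subsection{Johnson-Lindenstrauss}
Euclidean dimensionality reduction rests on the following result.

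\begin{theorem}[Johnson-Lindenstrauss (JL) lemma \cite{JL84}]
Let $X$ be a set of $n$ points in $\R^d$ and let $0<\eps<1/2$. Some matrix $A$
with $m=O(\eps^{-2}\log n)$ rows satisfies
\begin{equation}\label{eq:jl}
(1-\eps)\|x-y\|_2\le\|Ax-Ay\|_2\le(1+\eps)\|x-y\|_2
\qquad\text{for all }x,y\in X.
\end{equation}
\end{theorem}

Kane and Nelson~\cite{KN14}, improving on \cite{Ach03,DKS10} among others,
showed that $A$ can also be taken to have column sparsity
$s=O(\eps^{-1}\log n)$. For lower bounds one takes $X=\{0,e_1,\ldots,e_n\}$.
As Alon observed~\cite{Alo09}, Eq.~\eqref{eq:jl} then forces the columns of $A$
to be nearly orthogonal. The next theorem thus shows that, in the worst case,
the sparsity in \cite{KN14} cannot be improved by more than a factor
$O(\log(1/\eps))$.

\begin{theorem}[{\cite[Theorem 10]{NN13}}]\label{thm:nn}
For some absolute constant $\eps_0>0$, whenever $1/\sqrt n<\eps<\eps_0$ and
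$m=O(n/\log(1/\eps))$, any $n$ unit vectors in $\R^m$ with pairwise dot
products at most $\eps$ in magnitude include one with
$\Omega(\eps^{-1}\log n/\log(m/\log n))$ non-zero entries.
\end{theorem}

The proof in \cite{NN13} has two separate stages. The first bounds the number
of entries of each magnitude in a row, and integrates over magnitudes to reach
$s=\Omega(1/\eps)$. This integral causes the $\log(1/\eps)$ in the restriction
on $m$. The second stage classifies columns by the positions, signs and rounded
values of their $\Theta(\eps s)$ largest entries. It finds a large class by
pigeonhole, and shows that deleting those entries leaves too many negatively
correlated vectors. The final calculation invokes Alon's lower bound on
$m$~\cite{Alo09}.

The later proofs we know of keep this pigeonhole scheme. Allen-Zhu, Gelashvili,
Micali and Shavit~\cite{AGMS14} adapt it to bound the $\ell_1$ norms of the
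columns. H{\o}gsgaard, Kamma, Larsen, Nelson and Schwiegelshohn~\cite{HKLNS23}
use a net in place of the rounding and a larger point set. Their bound applies
even when $d\ll n$, a setting we do not treat, but it assumes
$m\le(\eps d/\log n)^{1-o(1)}$.

\paragraph{Our Contribution:} We prove Theorem~\ref{thm:nn} by way of a single
inequality. If the vectors have at most $s$ non-zero entries each, then for
every integer $t\ge1$,
\begin{equation}\label{eq:main}
n\le\binom{m+t-1}{t}+\eps^t\binom{s+t-1}{t}\,n .
\end{equation}
The case $t=1$ takes a few lines, and the general case is the case $t=1$ for the
$t$th symmetric powers of the vectors. It then remains only to choose $t$. We
never sort, threshold or round entries, and we use no pigeonhole argument, net
or prior lower bound on $m$. The proof works for all $m\le n/2$, with no lower
bound on $\eps$.

\bigskip

This range of $m$ is best possible up to the factor $2$, as the identity matrix
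shows.

Both steps have precedents. Adding up the squared entries of the matrix row by
row is the plan of \cite[Lemma 8]{NN13}. We replace the estimate used there for
one row by the standard Gershgorin-type bound for nearly orthogonal vectors.
Raising dot products to the $t$th power, at the price of dimension
$\binom{m+t-1}{t}$, is the device behind the bounds of Welch~\cite{Wel74} and
Alon~\cite{Alo09}. What we add is the observation that this device also
amplifies lower bounds on \emph{sparsity}, because it changes the size of a
support by the same formula as it changes the dimension. To our knowledge
Eq.~\eqref{eq:main} has not appeared before.

\subsection{Organization}
Section~\ref{sec:jl} contains the entire proof of Theorem~\ref{thm:nn}.
Section~\ref{sec:l1} adapts it to $\ell_1$ norms, and
Section~\ref{sec:future} discusses the remaining gap to the upper bound.

\section{JL Sparsity Lower Bound}\label{sec:jl}
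A matrix $A\in\R^{m\times n}$ with columns $v_1,\ldots,v_n$ is
\emph{$\eps$-incoherent} if $\|v_i\|_2=1$ for all $i$ and
$|\inprod{v_i,v_j}|\le\eps$ for all $i\ne j$. We write $\|v\|_0$ for the number
of non-zero entries of $v$, and call $s=\max_i\|v_i\|_0$ the \emph{column
sparsity} of $A$. Our first lemma already gives $s\ge1/(2\eps)$ when
$m\le n/2$.

\begin{lemma}\label{lem:rows}
If $A\in\R^{m\times n}$ is $\eps$-incoherent with column sparsity $s$, then
$n\le m+\eps sn$.
\end{lemma}
\begin{proof}
Let $a\in\R^n$ be a row of $A$. One coordinate of $Aa$ equals $\|a\|_2^2$, so
\begin{equation}\label{eq:row}
\|a\|_2^4\le\|Aa\|_2^2=\sum_{i,j}a_ia_j\inprod{v_i,v_j}
\le\|a\|_2^2+\eps\|a\|_1^2 .
\end{equation}
By Cauchy-Schwarz $\|a\|_1^2\le\|a\|_0\|a\|_2^2$, and hence
$\|a\|_2^2\le1+\eps\|a\|_0$. Sum this over the $m$ rows. The squared entries of
$A$ add up to $n$, and at most $sn$ entries are non-zero.
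\end{proof}

The logarithmic factor comes from applying this lemma to a different matrix.

\begin{lemma}\label{lem:power}
If $A\in\R^{m\times n}$ is $\eps$-incoherent with column sparsity $s$, then
Eq.~\eqref{eq:main} holds for every integer $t\ge1$.
\end{lemma}
\begin{proof}
For $u\in\R^m$, let $\phi(u)$ list the $\binom{m+t-1}{t}$ monomials of degree
$t$ in the coordinates of $u$, weighted as follows:
$$
\phi(u)_\alpha=\sqrt{\frac{t!}{\alpha_1!\cdots\alpha_m!}}\;
u_1^{\alpha_1}\cdots u_m^{\alpha_m},
\qquad \alpha\in\mathbb{Z}_{\ge0}^m,\quad \alpha_1+\cdots+\alpha_m=t .
$$
The multinomial theorem says that $\inprod{\phi(u),\phi(w)}=\inprod{u,w}^t$. So
the matrix with columns $\phi(v_1),\ldots,\phi(v_n)$ is $\eps^t$-incoherent. A
monomial is non-zero exactly when it involves only non-zero coordinates, so this
matrix has column sparsity $\binom{s+t-1}{t}$. Apply Lemma~\ref{lem:rows} to it.
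\end{proof}

To choose $t$ we use a standard estimate. For integers $k,t\ge1$ and real $x>0$,
the binomial theorem gives
$\binom{k+t}{t}(x/k)^t\le(1+x/k)^{k+t}\le e^x(1+x/k)^t$, and therefore
\begin{equation}\label{eq:binom}
\binom{k+t-1}{t}\le e^x\left(1+\frac kx\right)^t .
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/12$ and $m\le n/2$. If $A\in\R^{m\times n}$ is $\eps$-incoherent
with column sparsity $s$, then
$$ s\ge\frac{\ln n}{96\,\eps\ln(1+4m/\ln n)} . $$
\end{theorem}
\begin{proof}
The matrix has two non-parallel columns, so $m\ge2$ and $n\ge4$. Thus
$\binom{m+t-1}{t}$, which equals $m$ at $t=1$, is unbounded in $t$. Let $t\ge1$
be the largest integer with $\binom{m+t-1}{t}\le n/2$. By Lemma~\ref{lem:power},
and Eq.~\eqref{eq:binom} with $x=t$,
$$ \frac12\le\eps^t\binom{s+t-1}{t}\le\bigl(e\eps(1+s/t)\bigr)^t . $$
Taking $t$th roots gives $1+s/t\ge1/(2e\eps)\ge1/(6\eps)$, so $s\ge t/(12\eps)$.
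By the maximality of $t$, and Eq.~\eqref{eq:binom} with $x=(\ln n)/4$,
$$ \sqrt n\le\frac n2<\binom{m+t}{t+1}
\le n^{1/4}\left(1+\frac{4m}{\ln n}\right)^{t+1} . $$
Hence $2t\ge t+1\ge\ln n/(4\ln(1+4m/\ln n))$, and the bound on $s$ follows.
\end{proof}

Theorem~\ref{thm:nn} is a restatement of this bound on a smaller range of
parameters.

\begin{proof}[Proof of Theorem~\ref{thm:nn}]
Take $\eps_0\le1/500$ small enough that the hypothesis on $m$ implies
$m\le n/2$, and put $y=m/\ln n$. Since $m\ge s$, Theorem~\ref{thm:main} gives
$y\ln(1+4y)\ge1/(96\eps)>2\ln9$. So $y>2$, whence $1+4y\le y^4$ and
$s\ge\ln n/(384\,\eps\ln(m/\ln n))$.
\end{proof}

For completeness we include the usual deduction for JL matrices.

\begin{corollary}
Let $0<\eps\le1/60$ and $m\le\min\{n/2,\ \mathrm{poly}(1/\eps)\cdot\log n\}$. If
$A\in\R^{m\times n}$ satisfies Eq.~\eqref{eq:jl} for $X=\{0,e_1,\ldots,e_n\}$,
then its column sparsity is $\Omega(\eps^{-1}\log n/\log(1/\eps))$.
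\end{corollary}
\begin{proof}
For $i\ne j$, both $\|v_i\|_2^2+\|v_j\|_2^2$ and $\|v_i-v_j\|_2^2$ lie in
$[2(1-\eps)^2,2(1+\eps)^2]$. Their difference is $2\inprod{v_i,v_j}$, so
$|\inprod{v_i,v_j}|\le4\eps$. Every column has norm at least $1-\eps$, so
normalizing the columns gives a $5\eps$-incoherent matrix of the same column
sparsity. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{$\ell_1$ Sparsity Lower Bound}\label{sec:l1}
A unit vector satisfies $\|v\|_1^2\le\|v\|_0$, so it is stronger to bound
$\|v\|_1^2$ from below. Under the hypotheses of Theorem~\ref{thm:nn},
\cite[Theorem 3]{AGMS14} shows that at least half of the vectors have
$\|v_i\|_1^2=\Omega(\eps^{-1}\log n/\log(m/\log n))$. The same two steps as
above prove this as well.

\begin{theorem}\label{thm:l1}
Let $0<\eps\le1/144$ and $m\le n/2$. If $A\in\R^{m\times n}$ is
$\eps$-incoherent and $L=\max_i\|v_i\|_1$, then
$$ L^2\ge\frac{\ln n}{1152\,\eps\ln(1+4m/\ln n)} . $$
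\end{theorem}
\begin{proof}
Every row $a$ satisfies $\|a\|_2^2\le1+\sqrt\eps\|a\|_1$. Indeed, if
$\|a\|_2\ge1$ then
$(\|a\|_2^2-1)^2\le\|a\|_2^4-\|a\|_2^2\le\eps\|a\|_1^2$ by Eq.~\eqref{eq:row}.
Summing over rows gives $n\le m+\sqrt\eps Ln$. Choose $t$ as in the proof of
Theorem~\ref{thm:main}. The inequality just proved, applied to the matrix with
columns $\phi(v_i)$, shows that some column $u$ of $A$ has
$\eps^{t/2}\|\phi(u)\|_1\ge1/2$.

Since $\sqrt{k!}\ge\lfloor k/2\rfloor!$, for $x\ge0$ we have
$\sum_{k\ge0}x^k/\sqrt{k!}\le(1+x)e^{x^2}\le e^{x+x^2}$. Thus with
$z=t/(L+\sqrt t)\le\sqrt t$,
$$
z^t\|\phi(u)\|_1\le\sqrt{t!}\,\prod_{r=1}^m\sum_{k\ge0}
\frac{(z|u_r|)^k}{\sqrt{k!}}\le t^{t/2}e^{zL+z^2}\le t^{t/2}e^t .
$$
It follows that $1/2\le(e\sqrt\eps\,(1+L/\sqrt t))^t$, and as before
$L/\sqrt t\ge1/(12\sqrt\eps)$. We have already shown that
$t\ge\ln n/(8\ln(1+4m/\ln n))$, which finishes the proof.
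\end{proof}

For $m\le n/4$, the statement about half of the vectors follows by applying
Theorem~\ref{thm:l1} to the $\lceil n/2\rceil$ columns of smallest $\ell_1$
norm.

\section{Future Directions}\label{sec:future}
When $m=\Theta(\eps^{-2}\log n)$, Theorem~\ref{thm:main} leaves the same
$O(\log(1/\eps))$ gap to the upper bound of \cite{KN14} as
Theorem~\ref{thm:nn} does. No other choice of $t$ in Eq.~\eqref{eq:main} closes
it. The inequality says nothing unless $\binom{m+t-1}{t}<n$, which here forces
$t=O(\log n/\log(1/\eps))$, and it holds trivially once $s\ge t/\eps$. It would
be interesting to know whether a sharper form of Lemma~\ref{lem:rows}, or a
harder point set than $\{0,e_1,\ldots,e_n\}$, can narrow this gap.

\begin{thebibliography}{HKLNS23}

\bibitem[Ach03]{Ach03}
Dimitris Achlioptas.
\newblock Database-friendly random projections: Johnson-Lindenstrauss with
binary coins.
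\newblock {\em J. Comput. Syst. Sci.}, 66(4):671--687, 2003.

\bibitem[AGMS14]{AGMS14}
Zeyuan Allen-Zhu, Rati Gelashvili, Silvio Micali, and Nir Shavit.
\newblock Johnson-Lindenstrauss compression with neuroscience-based constraints.
\newblock arXiv:1411.5383, 2014.

\bibitem[Alo09]{Alo09}
Noga Alon.
\newblock Perturbed identity matrices have high rank: Proof and applications.
\newblock {\em Combinatorics, Probability \& Computing}, 18(1-2):3--15, 2009.

\bibitem[DKS10]{DKS10}
Anirban Dasgupta, Ravi Kumar, and Tam\'as Sarl\'os.
\newblock A sparse Johnson-Lindenstrauss transform.
\newblock In {\em STOC}, pages 341--350, 2010.

\bibitem[HKLNS23]{HKLNS23}
Mikael M{\o}ller H{\o}gsgaard, Lior Kamma, Kasper Green Larsen, Jelani Nelson,
and Chris Schwiegelshohn.
\newblock Sparse dimensionality reduction revisited.
\newblock arXiv:2302.06165, 2023.

\bibitem[JL84]{JL84}
William~B. Johnson and Joram Lindenstrauss.
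\newblock Extensions of Lipschitz mappings into a Hilbert space.
\newblock {\em Contemporary Mathematics}, 26:189--206, 1984.

\bibitem[KN14]{KN14}
Daniel~M. Kane and Jelani Nelson.
\newblock Sparser Johnson-Lindenstrauss transforms.
\newblock {\em J. ACM}, 61(1), 2014.

\bibitem[NN13]{NN13}
Jelani Nelson and Huy~L. \Nguyen.
\newblock Sparsity lower bounds for dimensionality reducing maps.
\newblock In {\em STOC}, 2013. Statement numbers refer to arXiv:1211.0995.

\bibitem[Wel74]{Wel74}
Lloyd~R. Welch.
\newblock Lower bounds on the maximum cross correlation of signals.
\newblock {\em IEEE Trans. Inf. Theory}, 20(3):397--399, 1974.

\end{thebibliography}
\end{document}
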